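\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\bs}{\backslash}
\nc{\inv}{^{-1}}
\nc{\pa}{\partial}
\nc{\C}{{\mathbb C}}
\nc{\Pp}{{\mathbb P}^1}
\nc{\g}{{\mathfrak g}}
\nc{\h}{{\mathfrak h}}
\nc{\bb}{{\mathfrak b}}
\nc{\ab}{{\mathfrak a}}
\nc{\mm}{{\mathfrak m}}
\nc{\qq}{{\mathfrak q}}
\nc{\V}{{\mathcal V}}
\nc{\W}{{\mathcal W}}
\nc{\F}{{\mathcal F}}
\nc{\Po}{{\mathcal P}}
\nc{\Gr}{{\mathcal G}r}
\nc{\AO}{{\mathcal A}{\mathcal O}}
\nc{\DD}{\widehat{D}}
\nc{\ad}{\on{ad}}
\nc{\ord}{\on{ord}}

\begin{document}

\title{Affine Opers and Spectral Data by Picard Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi and Frenkel identified the moduli stack of affine opers on the
formal disc, which is the phase space of a generalized
Drinfeld--Sokolov hierarchy, with a moduli stack of $G$--bundles
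carrying formal spectral data. We give a short proof. The operator
$\pa_t+\ad p$ has an explicit right inverse which, like integration,
raises the order of a power series. One Picard iteration therefore
carries an oper connection to the vacuum $\pa_t+p$, and the frames in
which it takes this form are the spectral data. Neither the
Drinfeld--Sokolov normal form nor period maps are used.

The proof applies to Heisenberg subgroups of every type, including
those without strongly regular elements. It also shows that for
singular Heisenbergs the definition of an affine oper needs one more
condition, without which the isomorphism fails.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

\subsection{Background.}

The Lax operators of the Drinfeld--Sokolov hierarchies \cite{DS} and of
their generalizations \cite{dGHM} are connections $\pa_t+p+q(t)$ with
values in a loop algebra $L\g$. Here $p$ is a fixed element of a
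Heisenberg subalgebra $\ab$, and the potential $q$ is of lower order in
the spectral parameter. In the principal case, Feigin and Frenkel
\cite{FF} found coordinates which identify the phase space with a coset
space of a subgroup of the loop group (see also \cite{EF,F}).

Ben-Zvi and Frenkel \cite{BF} gave this identification a geometric
meaning and a much wider scope. Their main result
\cite[Theorems 8.1.1 and 8.5.2]{BF} concerns a natural morphism
$$\Phi:\ \Gr^X_A=LG_-\bs LG/A_+\ \longrightarrow\ \AO^X_{A,p}.$$
The source classifies $G$--bundles on a curve $X$ with an abelian
reduction near one point. The target classifies affine opers, the
intrinsic form of Lax operators. The theorem asserts that $\Phi$ is an
isomorphism when $p$ is strongly regular. For $X=\Pp$ it matches the big
cell with the generic affine opers and, in the principal case, with the
$G$--opers of \cite{BD}.

The proof in \cite{BF} passes through a third stack, of connections with
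an abelian reduction, and has three stages.
\begin{enumerate}
\item[(1)] A theory of relative position and period maps identifies
$\Gr^X_A$ with the third stack (Proposition 2.3.12).
\item[(2)] An induction along a filtration, prepared by a Galois descent
argument, brings the connection to the Drinfeld--Sokolov form
$\pa_t+p+a(t)$ with $a(t)\in\ab$ (Lemma 5.6.8, Proposition 7.3.7).
\item[(3)] This form is not unique. Its ambiguity is analyzed to produce
a canonical abelian reduction (Proposition 8.4.4).
\end{enumerate}
The later accounts known to us \cite{BN,Saf} also rest on the
Drinfeld--Sokolov form.

\subsection{The Present Work.}

We replace the three stages by the argument which shows that a connection
$\pa_t+q$ on the formal disc is trivial. That argument needs only a
right inverse to $\pa_t$ which raises the order in $t$. Let $u$ be the
local coordinate on the spectral curve, and measure order in $t$ and $u$
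{\em together}. Then $\pa_t+\ad p$ also has a right inverse which raises
the order, namely
$$\int_0^t\quad\text{on }\ab,\qquad\qquad
\sum_{j\geq0}\frac{(-\pa_t)^j}{\alpha(p)^{j+1}}\quad\text{on the root
space of }\alpha .$$
Each derivative costs a power of $t$, and each factor $\alpha(p)\inv$
repays it with a power of $u$. Hence $\pa_t+p+q$ is gauge equivalent to
the vacuum $\pa_t+p$. The symmetries of the vacuum are the constants
$A_+$. So the frames in which an oper connection equals the vacuum form
an $A_+$--torsor, and this is the inverse of $\Phi$.

The only hypothesis needed is that every $\alpha(p)$ has a pole. Every
Heisenberg contains such elements, whereas strongly regular elements
exist only for the regular conjugacy classes of the Weyl group
(\cite{DF}, \cite[5.6.10]{BF}).

One point in the statement has to be corrected. An affine oper involves
two subgroups $LG_+$ and $LG^+$ of the loop group. When
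$LG^+\subset LG_+$, as for the principal and the other graded
Heisenbergs, we prove the theorems of \cite{BF} as stated. Otherwise,
and in particular for every singular Heisenberg, $\Phi$ is not
surjective, so that Theorem 8.5.2 of \cite{BF} does not hold literally.
We prove that $\Phi$ is always an isomorphism onto the opers satisfying
one explicit condition, which is empty when $LG^+\subset LG_+$.

Several ingredients are classical. The splitting of $L\g$ into the kernel
and image of $\ad p$ is used as in \cite{DS}. Describing Lax operators as
dressed vacua is the dressing method (see \cite{W,HM}). For graded
Heisenbergs a formal dressing is known to exist, by first passing to the
Drinfeld--Sokolov form and then integrating
\cite[(2.8), (2.24)]{Mir}. Picard iteration for the logarithm of a
solution is due to Magnus \cite{Mag}. Inverting $\pa_t+\ad p$ by
different rules on different matrix entries is a formal counterpart of
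an analytic device of Levinson \cite{Lev} and Beals--Coifman \cite{BC}.
Our contribution is to see that the total order makes the dressing a
single contraction, for any Heisenberg, and that the isomorphism of
stacks follows from it directly. We do not obtain the local conserved
densities, for which the Drinfeld--Sokolov form remains the natural tool.

\subsection{Summary of Contents.}

In \S\ref{moduli} we define the two stacks and the morphism $\Phi$. The
iteration is carried out in \S\ref{vacuum}. In \S\ref{main} we deduce the
isomorphism, specialize it to $G$--opers, write down the flows, and give
the counterexample mentioned above. No result of \cite{BF} is used. Its
statements are numbered here as in the arXiv version.

\subsection{Conventions.}

We work over $\C$, with families over an arbitrary $\C$--algebra $R$.
``Locally'' refers to the flat topology on $\on{Spec}R$. An object on the
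formal disc $\DD_R$ is a compatible system of objects over the rings
$R[t]/t^m$. Affine group schemes over $\C$ are projective limits of
smooth groups. Thus inclusions between those considered below may be
checked on $\C$--points, and their torsors on $\DD_R$ are locally
trivial.

A {\em frame} of a torsor is a section. A connection which reads
$\pa_t+\xi$ in a frame $s$ reads
$k\inv(\pa_t+\xi)k=\pa_t+k\inv\xi k+k\inv k'$ in the frame $sk$. Parallel
transport identifies a torsor with connection on $\DD_R$ with the
pullback of its restriction to $t=0$. The flat reductions are then the
constant ones.

\section{Loop Groups and Moduli Spaces.}\label{moduli}

This section fixes notation and recalls the objects of \cite{BF}. The
new items are the subalgebra $\qq$, regular polar parts, and adapted
opers.

\subsection{Heisenberg Subgroups.}

Let $G$ be a connected semisimple group, with maximal torus $H$ and Lie
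algebras $\h\subset\g$. We fix a faithful matrix representation in which
$H$ is diagonal. Let $X$ be a smooth connected projective curve, and
$z\inv$ a formal coordinate at a point $\infty\in X$. Put
$$LG=G((z\inv)),\qquad LG_+=G[[z\inv]],\qquad
LG_-=G(X\setminus\infty).$$
A {\em Heisenberg subgroup} $A\subset LG$ is the loop group of a maximal
torus of $G$ defined over $\C((z\inv))$. Put $A_+=A\cap LG_+$, and let
$\ab_+\subset\ab$ be the Lie algebras. We have $L\g=\ab\oplus\mm$, where
$\mm$ is the orthogonal complement of $\ab$ for the Killing form.

\subsubsection{Filtrations.}
The torus splits over $\C((u))$, where $u^n=z\inv$ for some $n$. Choose
any $g\in G(\C((u)))$ conjugating it to $H$, and regard $LG$ as a
subgroup of $G((u))$ by $\gamma\mapsto g\gamma g\inv$. Then $\ab$ lies in
$\h((u))$ and $\mm$ lies in the sum of the root spaces. So the filtration
associated with $\ab$ in \cite[5.6.5]{BF} splits:
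$$L\g^{\geq j}:=L\g\cap u^j\g[[u]]=\ab^{\geq j}\oplus\mm^{\geq j}.$$
We write $L\g^+=L\g^{\geq0}$.

The eigenvalues of an element of $A_+(\C)$ and of its inverse are
integral over $\C[[z\inv]]$. Hence $A_+\subset H[[u]]$. Let $LG^+$ be the
subgroup of $LG\cap G[[u]]$ generated by the identity component and
$A_+$. Its Lie algebra is $L\g^+$.

Let $N\geq0$ be the least integer with $L\g^{\geq N}\subset L\g_+$. It
exists because $g^{\pm1}$ have poles of finite order. Put
\begin{equation}\label{q}
\qq=\ab_++L\g^{\geq N}=\ab_+\oplus\mm^{\geq N}.
\end{equation}
This is a subalgebra of $L\g_+\cap L\g^+$, since $L\g^{\geq N}$ is an
ideal in $L\g^+$. The inclusion $LG^+\subset LG_+$ holds exactly when
$N=0$, and then $\qq=L\g^+$.

\subsubsection{Definition.}
An element $p\in\ab$ has {\em regular polar part} if the Laurent series
$\alpha(p)\in\C((u))$ has a pole for every root $\alpha$.

\medskip

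We fix such a $p$ from now on. In \cite{BF} it is assumed that $p$ is
{\em strongly regular} of negative degree: $p=u^l\bar p+\cdots$ with
$l<0$ and $\bar p\in\h$ regular. This is the case where all the poles
have the same order. Any regular element of $\ab$ acquires a regular
polar part on multiplication by a high power of $z$.

\subsection{Spectral Data.}

We quote two standard theorems. The first serves only to interpret the
double quotient, and the second only to discuss the big cell.
\begin{enumerate}
\item[(U)] The stack of $G$--torsors on $X$ is $LG_-\bs LG/LG_+$. The
tautological $LG_+$--torsor is that of trivializations on the disc at
$\infty$ \cite{BL,DSi}.
\item[(B)] Let $X=\Pp$, and let $LG_{>0}\subset LG_+$ consist of the loops
equal to $1$ at $\infty$. Then multiplication
$LG_-\times LG_{>0}\to LG$ is an open embedding (see \cite{LS,Fa}).
\end{enumerate}
For $X=\Pp$, reductions of an $LG$--torsor to $LG_-$ and to $LG_+$ are in
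{\em general position} if they locally have a common frame. By (B) this
is an open condition.

\subsubsection{Definition.}
The {\em abelianized Grassmannian} $\Gr^X_A$ classifies $G$--torsors on
$X$ with a reduction to $A_+$ on the disc at $\infty$. Equivalently, by
(U), it classifies triples $(\W,\W_-,\Po)$ consisting of an $LG$--torsor
on $\on{Spec}R$ and reductions to $LG_-$ and $A_+$. For $X=\Pp$, the
{\em big cell} is the locus where $\W_-$ and $\Po\cdot LG_+$ are in
general position.

\subsection{Affine Opers.}

\subsubsection{Definition.}\label{oper}
An {\em affine $(A,p)$--oper} \cite[8.4.2]{BF} is an $LG$--torsor $\V$ on
$\DD_R$ with a connection $\nabla$, a flat reduction $\V_-$ to $LG_-$,
and reductions $\V_+$, $\V^+$ to $LG_+$, $LG^+$. It is required that,
locally, $\V_+$ and $\V^+$ have a common frame, and $\V^+$ has a frame in
which
\begin{equation}\label{lax}
\nabla=\pa_t+p+q,\qquad q\in L\g^+[[t]].
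\end{equation}
These objects form the stack $\AO^X_{A,p}$. For $X=\Pp$, an oper is
{\em generic} if $\V_-$ and $\V_+$ are in general position.

We call an oper {\em adapted} if, locally, \eqref{lax} holds with
$q\in\qq[[t]]$ in a common frame of $\V_+$ and $\V^+$.

\subsubsection{Remarks.}\label{remarks}
\begin{enumerate}
\item[(1)] If $LG^+\subset LG_+$, then $\V_+$ is induced from $\V^+$ and
$\qq=L\g^+$. In this case every affine oper is adapted.
\item[(2)] Condition \eqref{lax} is called tautological relative position
in \cite{BF}. There it is phrased by saying that the connection form
modulo $L\g^+$ takes values in the $LG^+$--orbit of $p$. The two
formulations agree because the orbit map is surjective and formally
smooth.
\end{enumerate}

\subsubsection{The morphism $\Phi$.}\label{phi}
Given $(\W,\W_-,\Po)$, let $\V$ and $\V_-$ be the pullbacks of $\W$ and
$\W_-$ to $\DD_R$, with the trivial connection. For a local frame $s$ of
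$\Po$, put
\begin{equation}\label{flow}
\V_+=s\,e^{tp}LG_+,\qquad \V^+=s\,e^{tp}LG^+ .
\end{equation}
These do not depend on $s$, since $A_+$ commutes with $p$ and lies in
both groups. In the frame $se^{tp}$ the connection is $\pa_t+p$, so we
have an adapted oper. This defines $\Phi:\Gr^X_A\to\AO^X_{A,p}$. It is the
morphism of \cite{BF}, obtained by pulling the tautological torsors back
along the flow of $p$. We have chosen the sign of $t$ to agree with
\eqref{lax}.

\section{The Vacuum.}\label{vacuum}

In this section we find the gauge orbit and the stabilizer of the
connection $\nabla_0=\pa_t+p$. Put
$$\delta x=[\nabla_0,x]=x'+[p,x].$$

\subsection{Integration.}

Over the base $R$, the notation $\qq[[t]]$ stands for
$\qq\otimes_{\C[[z\inv]]}R[[t,z\inv]]$. This is a subalgebra of
$\g\otimes R[[t,u]]$. Let $\ord y$ be the least total degree in $t$ and
$u$ of a monomial occurring in $y$. The algebra $\qq[[t]]$ is complete
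for this order.

\subsubsection{Lemma.}\label{integration}
{\em There is a linear map $S:\qq[[t]]\to\qq[[t]]$ such that
$\delta Sy=y$ and $\ord Sy\geq\ord y+1$ for all $y$.}

\subsubsection{Proof.}
The operator $\ad p$ is invertible on $\mm$. Its inverse $Q$ multiplies
the $\alpha$--component by $\alpha(p)\inv\in u\C[[u]]$. So $Q$ raises the
order in $u$, and in particular preserves $\mm^{\geq N}$. Write
$y=y_\ab+y_\mm$ according to \eqref{q}, and set
$$Sy=\int_0^t y_\ab\,dt+\sum_{j\geq0}Q^{j+1}(-\pa_t)^j\,y_\mm .$$
The sum converges $u$--adically in $\mm^{\geq N}[[t]]$. Its $j$th term
gains at least $j+1$ powers of $u$ and loses $j$ powers of $t$, while the
integral gains a power of $t$. This gives the inequality. Applying
$\delta$ to the integral gives $y_\ab$, and applying it to the sum gives
a series which telescopes to $y_\mm$. \qed

\subsection{Orbit and Stabilizer.}

\subsubsection{Proposition.}\label{rigidity}
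{\em
\begin{enumerate}
\item[(1)] For every $q\in\qq[[t]]$ there is
$k\in(LG_+\cap LG^+)(R[[t]])$ with $k\inv\nabla_0k=\nabla_0+q$.
\item[(2)] If $k\in LG^+(R[[t]])$ and $k\inv\nabla_0k=\nabla_0$, then $k$
is independent of $t$ and lies in $A(R)$.
\end{enumerate}}

\subsubsection{Proof.}
(1) Let $x\in\qq[[t]]$ have positive order. Then the series $e^x$
converges. It lies in $LG_+\cap LG^+$ because
$\qq\subset L\g_+\cap L\g^+$, and
$$e^{-x}\nabla_0\,e^{x}=\nabla_0+
\sum_{j\geq0}\frac{(-\ad x)^j}{(j+1)!}\,\delta x .$$
Take $x=Sy$, so that $\delta x=y$. The equation to be solved becomes
$$y=q-\sum_{j\geq1}\frac{(-\ad Sy)^j}{(j+1)!}\,y .$$
Each term of the sum is multilinear in $y$ and contains $S$. By Lemma
\ref{integration}, changing $y$ by an element of order $r$ changes the
right side by an element of order at least $r+1$. The right side is
therefore a contraction of $\qq[[t]]$. If $y$ is its fixed point, then
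$k=e^{Sy}$ is as required.

(2) The matrix $k\in G(R[[t,u]])$ satisfies $k'=kp-pk$. If $p_i$ are the
diagonal entries of $p$, this says $k_{ij}'=(p_j-p_i)k_{ij}$. When
$p_j-p_i$ has a pole, comparing the lowest powers of $u$ gives
$k_{ij}=0$. Hence $k$ commutes with the coefficient in $p$ of each
negative power of $u$. No root vanishes on all these coefficients, so
some linear combination of them is a regular element of $\h$. Its
centralizer is $H$. Thus $k$ lies in $LG\cap H((u))=A$, and
$k'=kp-pk=0$. \qed

\section{Integrable Systems.}\label{main}

We now read off the isomorphism from Proposition \ref{rigidity}. Theorem
\ref{general} corresponds to Theorem 8.5.2 of \cite{BF}, and Theorem
\ref{principal} is their Theorem 8.1.1.

\subsection{The Isomorphism.}

\subsubsection{Theorem.}\label{general}
{\em Let $A$ be any Heisenberg subgroup, and let $p\in\ab$ have regular
polar part.
\begin{enumerate}
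\item[(1)] The morphism $\Phi$ is an isomorphism of $\Gr^X_A$ with the
stack of adapted affine $(A,p)$--opers. In particular, if
$LG^+\subset LG_+$, it is an isomorphism $\Gr^X_A\simeq\AO^X_{A,p}$.
\item[(2)] For $X=\Pp$, a point lies in the big cell if and only if the
corresponding oper is generic.
\end{enumerate}}

\subsubsection{Proof.}
Take an adapted oper. By parallel transport, $(\V,\nabla,\V_-)$ is the
pullback of its restriction $(\W,\W_-)$ to $t=0$. The frames of $\V$ in
which $\nabla=\nabla_0$ are then exactly the frames $se^{tp}$, with $s$ a
frame of $\W$. Define a subsheaf of $\W$ by
$$\Po=\{\,s\ :\ se^{tp}\text{ is a frame of both }\V_+\text{ and }
\V^+\}.$$
It is stable under $A_+$. Locally there is a common frame $\sigma$ in
which $\nabla=\nabla_0+q$ with $q\in\qq[[t]]$. For $k$ as in Proposition
\ref{rigidity}(1), we have $\nabla=\nabla_0$ in the common frame
$\sigma k\inv$. So $\Po$ has local sections. By Proposition
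\ref{rigidity}(2), any two of them differ by an element of
$A\cap LG_+=A_+$. Hence $\Po$ is a reduction of $\W$ to $A_+$, and it
satisfies \eqref{flow}. Any reduction to $A_+$ satisfying \eqref{flow} is
contained in $\Po$, hence equal to it. The construction commutes with
isomorphisms and base change, so it is inverse to $\Phi$. With Remark
\ref{remarks}(1), this proves (1).

General position is an open condition, so it holds on $\DD_R$ if and only
if it holds at $t=0$. There $\V_-=\W_-$ and $\V_+=\Po\cdot LG_+$. This
proves (2). \qed

\subsubsection{Remark.}
Part (1) uses no property of $LG_-$. Replacing it by a lower Iwahori
subgroup gives the corresponding statement for affine Miura opers and the
mKdV hierarchies \cite[\S8.3]{BF}.

\subsection{The Principal Case.}

Let $X=\Pp$, with global coordinate $z$. Fix a Borel subgroup
$B\supset H$ with Lie algebra $\bb$, simple roots
$\alpha_1,\dots,\alpha_\ell$ and root vectors $e_\alpha$, and put
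$f_i=e_{-\alpha_i}$. We write the formulas for simple $\g$, with highest
root $\theta=\sum a_i\alpha_i$ and Coxeter number $h$. For semisimple
$\g$ they are to be read in each simple factor. The {\em principal
Heisenberg} $A$ is the centralizer of
$$p_{-1}=f_1+\dots+f_\ell+z\,e_\theta .$$

Let $u^{2h}=z\inv$, and let $2\rho^\vee$ be the sum of the positive
coroots. Conjugation by $u^{2\rho^\vee}$ sends $z^{-j}e_\alpha$ to
$u^{2(\on{ht}\alpha+jh)}e_\alpha$. So it sends $p_{-1}$ to
$u^{-2}(\sum f_i+e_\theta)$. By a theorem of Kostant \cite{Kos}, the
element $\sum f_i+e_\theta$ of $\g$ is regular semisimple. We may
therefore take $g=g_0u^{2\rho^\vee}$ with $g_0\in G$, and $p_{-1}$ has
regular polar part. Returning to the variable $z$, we find
$L\g^+=\bb+z\inv\g[[z\inv]]$. Thus $LG^+$ is the Iwahori subgroup
$B\cdot LG_{>0}\subset LG_+$, and the affine $(A,p_{-1})$--opers are the
affine opers of \cite[7.3.1]{BF}.

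A {\em $G$--oper} on $\DD_R$ is a $B$--torsor $\F$ with a connection on
the induced $G$--torsor which, in local frames of $\F$, has the form
\begin{equation}\label{Goper}
\pa_t+\sum_{i=1}^\ell\phi_if_i+b,\qquad
\phi_i\in R[[t]]^\times,\quad b\in\bb\otimes R[[t]].
\end{equation}

\subsubsection{Theorem.}\label{principal}
{\em Let $A$ be the principal Heisenberg and $p=p_{-1}$.
\begin{enumerate}
\item[(1)] The morphism $\Phi$ is an isomorphism of $\Gr^{\Pp}_A$ with
the stack of affine opers on the formal disc.
\item[(2)] It carries the big cell onto the stack of generic affine
opers.
\item[(3)] For each $c\in\Pp\setminus\infty$, evaluation at $z=c$
identifies the latter stack, and hence the big cell, with the stack of
$G$--opers on the formal disc.
\end{enumerate}}

\subsubsection{Proof.}
Parts (1) and (2) are special cases of Theorem \ref{general}.

Since $LG_-LG_+=LG_-LG^+$ and $LG_-\cap LG^+=B$, a triple
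$(\V,\V_-,\V^+)$ in general position is the same thing as the $B$--torsor
$\F=\V_-\cap\V^+$, from which all three are induced. Write the connection
in a frame of $\F$. It preserves $\V_-$ when its coefficients lie in
$\g[z]$. The prounipotent radical of $LG^+$ fixes $p_{-1}$ modulo
$L\g^+$, so the orbit in Remark \ref{remarks}(2) is the $H$--orbit. As
$\g[z]\cap L\g^+=\bb$, the affine oper connections are exactly the
operators
$$\pa_t+\sum_{i=1}^\ell\phi_if_i+b+
z\prod_{i=1}^\ell\phi_i^{-a_i}\,e_\theta,$$
with $\phi_i$ and $b$ as in \eqref{Goper}. The last term is determined by
the $\phi_i$, and $e_\theta\in\bb$. Hence setting $z=c$ is a bijection
onto the operators \eqref{Goper}. It commutes with changes of frame of
$\F$, which proves (3). \qed

\subsection{The Flows.}

An element $a\in\ab$ acts on $\Gr^X_A$ by $\Po\mapsto\Po e^{\tau a}$.
These flows commute, and $\Phi$ transports them to opers. We recall the
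usual computation (cf.\ \cite{EF}) of their form on the big cell.
Represent a point locally by $(LG,LG_-,\gamma A_+)$ with
$\gamma\in LG_+$, and factor
$\gamma e^{\tau a+tp}=\gamma_-\gamma_+$ according to (B). Differentiating
in $t$ gives
$$\gamma_-\inv\pa_t\gamma_-+(\pa_t\gamma_+)\gamma_+\inv
=\gamma_+p\gamma_+\inv .$$
So the oper connection in the frame $\gamma_-$ is
$\pa_t+(\gamma_+p\gamma_+\inv)_-$, where the subscript denotes the part
polynomial in $z$. The same holds for $\tau$ and $a$. Since $\pa_t$ and
$\pa_\tau$ commute, we get
$$\big[\,\pa_\tau+(\gamma_+a\gamma_+\inv)_-\,,\
\pa_t+(\gamma_+p\gamma_+\inv)_-\big]=0 .$$
These are the zero curvature equations of the generalized
Drinfeld--Sokolov hierarchy.

\subsection{Singular Heisenbergs.}

It remains to show that the word ``adapted'' cannot be removed from
Theorem \ref{general}.

\subsubsection{Proposition.}
{\em If $LG^+\not\subset LG_+$, there is an affine $(A,p)$--oper over $\C$
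which is not in the essential image of $\Phi$. For $X=\Pp$ it may be
taken generic.}

\subsubsection{Proof.}
Choose $y\in L\g^+$ with $y\notin L\g_+$. On the trivial torsor with the
trivial connection, put
$$\V_-=LG_-,\qquad \V^+=e^{tp}LG^+,\qquad \V_+=e^{tp}e^{ty}LG_+ .$$
Then $e^{tp}e^{ty}$ is a common frame of $\V_+$ and $\V^+$, and
$\nabla=\nabla_0$ in the frame $e^{tp}$. So this is an affine oper, and it
is generic if $X=\Pp$. Suppose it comes from $\Gr^X_A$. Then
$\nabla=\nabla_0$ in some common frame $e^{tp}k$, and $k$ is constant by
Proposition \ref{rigidity}(2). But $e^{-ty}k\in LG_+$. Setting $t=0$ gives
$k\in LG_+$, and differentiating then gives $y\in L\g_+$, a
contradiction. \qed

\subsubsection{Example.}
The proposition applies, for every choice of $g$, whenever $A$ is
singular (not smooth, in the terminology of \cite{BF}), meaning that
$\ab^{\geq0}\neq\ab_+$. For the nodal Heisenberg of $SL_2$ in
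\cite[\S5.5]{BF} one may take
$$p=\begin{pmatrix}0&z^2\\1&0\end{pmatrix},\qquad y=z\inv p .$$
Here $p$ has eigenvalues $\pm z$, so it is strongly regular. The step of
\cite{BF} which fails is the last one in the proof of Proposition 8.4.4:
the abelian reduction of $\V^+$ need not have a frame in common with
$\V_+$. Restricting to adapted opers restores the description of
$\Gr^X_A$ by Lax operators for all Heisenbergs.

\end{document}
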